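# Abstract term graphs are recursive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner defined abstract term graphs over an endofunctor $F$ as the coalgebras of a comonad. He identified them with concrete term graphs when $F$ comes from a finitary signature on **Set**. We identify them with the graphs that can be evaluated uniquely in every interpretation. This holds for every finitary functor on a locally finitely presentable category, every mono-preserving functor on an elementary topos, and every functor on a Boolean topos, and it also covers metric and topological settings. No preservation of inverse images or intersections is needed. We give intrinsic acyclicity criteria, and show that the theorem fails for an $\aleph_1$-accessible functor on a presheaf topos.

## 1. Introduction

Throughout, $\mathcal E$ has finite products and coproducts, and $F:\mathcal E\to\mathcal E$ is such that every functor
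$$HX=A+B\times FX$$
has an initial algebra. These are the hypotheses of Garner [10]. They hold whenever $\mathcal E$ is locally presentable and $F$ is accessible. We abbreviate "locally finitely presentable" to *lfp*.

Garner constructs a comonad on the arrow category of $\mathcal E$ which sends $f:A\to B$ to the canonical map $A\to\mu X.\,A+B\times FX$. Its coalgebras form the category $\mathbf{ATG}(F)$ of *abstract term graphs*. The problem is to say what these coalgebras are.

### Previous results

Garner's main theorem [10, Prop. 3.3] identifies $\mathbf{ATG}(F)$ with the concrete acyclic term graphs when $F$ is the set functor of a finitary signature. For infinite graphs, "acyclic" must be read there as "having no infinite descending path": an infinite descending chain of unary operations has no cycle, but does not unfold to finite terms. Garner discusses unordered, infinitary, typed and higher-order syntax without proofs. He also proposes domains, complete metric spaces, toposes and **Cat** as base categories, without determining the coalgebras there.

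The closest other results concern recursive and well-founded coalgebras, in the sense of Osius and Taylor [14].

* Adámek, Lücke and Milius [1] characterise recursive coalgebras by a halting property, for finitary set functors preserving inverse images.
* Adámek, Milius and Moss [2] prove that being well-founded, being recursive, being parametrically recursive and mapping to the initial algebra are equivalent. They assume a complete, well-powered category with universally smooth monomorphisms, and a functor that **preserves inverse images**. They also show that well-foundedness passes to subcoalgebras in this setting when finite intersections are preserved. The König lemma of Urbat and Wißmann [15] for lfp categories likewise assumes preservation of binary intersections.
* For $A=0$, Garner's comonad is the cofree recursive comonad of Uustalu and Vene [16]. Its coalgebras are dual to the complete Elgot algebras of [3]. Formally, therefore, they carry *chosen* solutions of recursive equations, which need not be unique.
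* Hora [11] proves that recursive coalgebras for the finite powerset functor are comonadic over **Set**. Athorne [5] obtains an analogous description of relative cell complexes.

### Graphs

A *solution* of an $H$-coalgebra $c:B\to HB$ in an algebra $\phi:HX\to X$ is a map $h:B\to X$ with $h=\phi\cdot Hh\cdot c$. The coalgebra is *recursive* if it has exactly one solution in every algebra. An *unfolding* is a solution in the initial algebra.

A *graph over $F$* is a pair $(f:A\to B,\ c:B\to A+B\times FB)$ such that
$$cf=\mathrm{inl},\qquad [f,\pi_1]\,c=1_B,\qquad (A+c\times FB)\,c=(A+\langle\mathrm{inr},\pi_2\rangle)\,c. \tag{G}$$
A morphism $(f,c)\to(g,\bar c)$ is a commutative square $(h,k):f\to g$ with $\bar c\,k=(h+k\times Fk)\,c$. This defines a category $\mathbf{Gr}(F)$. We call a graph recursive if $c$ is a recursive $H$-coalgebra.

In an extensive category, such as a topos or **Cat**, a graph is simply a map
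$$t:V\to F(A+V),\qquad B=A+V$$
(Lemma 1). Here $A$ is the object of inputs and $V$ the object of internal nodes, and $t$ gives each node its operation and arguments. Recursiveness says that the graph has a unique evaluation for all input values and all node-dependent interpretations of the operations.

Section 2 defines a functor $\Gamma:\mathbf{ATG}(F)\to\mathbf{Gr}(F)$, which reads off the top layer of the tree attached to each node.

### New results

Adapting the terminology of [2], call a class $\mathcal M$ of monomorphisms *smooth* if:

* it contains the split monos and is closed under composition;
* each object has only a set of $\mathcal M$-subobjects;
* every nonempty ordinal-indexed chain of $\mathcal M$-maps has a colimit, the colimit injections lie in $\mathcal M$, and every cocone of $\mathcal M$-maps induces an $\mathcal M$-map.

**Theorem A.** *Suppose that one of the following holds.*

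* *(a) $\mathcal E$ is lfp and $F$ preserves pure monomorphisms. This includes every finitary $F$, and everything built from finitary functors by composition and arbitrary products and coproducts.*
* *(b) $\mathcal E$ has a smooth class $\mathcal M$ preserved by $F$ and by all functors $A+(-)$ and $B\times(-)$.*
* *(c) $\mathcal E$ is an elementary topos and $F$ preserves monomorphisms.*
* *(d) $\mathcal E$ is a Boolean topos and $F$ is arbitrary.*

*Then $\Gamma$ is an isomorphism from $\mathbf{ATG}(F)$ onto the full subcategory of recursive graphs. Moreover, a graph is recursive if and only if it has an unfolding.*

Case (b) covers all mono-preserving functors on **Cat**, **Pos**, **Top** and Grothendieck abelian categories. It also covers functors preserving isometric embeddings on complete metric spaces of diameter at most $1$, with nonexpansive maps. There the colimit of a chain of embeddings is the completion of its union. Case (d) covers all functors on sets, many-sorted sets, species and nominal sets.

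For $A=0$, graphs are $F$-coalgebras, and recursive graphs are the parametrically recursive coalgebras of [6]. So under (a)–(d) the latter are comonadic over $\mathcal E$.

The next theorem says what acyclicity means in general. Put $c^{(0)}=1_B$ and $c^{(n+1)}=Hc^{(n)}\cdot c$. Write $!_X$ for the map $0\to X$.

**Theorem B.** *In each of the following settings, a graph underlies an abstract term graph exactly when it satisfies the stated condition.*

1. ***$\mathcal E$ is lfp and $F$ is finitary.*** *For every $x:C\to B$ with $C$ finitely presentable, there is an $n$ such that $c^{(n)}x$ factors through $H^n!_B:H^n0\to H^nB$.*
2. ***Case (b), with every $!_X$ in $\mathcal M$.*** *For some ordinal $\alpha$, the $\alpha$-fold expansion $B\to B_\alpha$ factors through the $\alpha$-th stage $W_\alpha\to B_\alpha$ of the initial chain. These maps are defined in Sections 3 and 4.*
3. ***$\mathcal E$ is a Grothendieck topos or an extensive lfp category, and $F$ preserves pullbacks of pairs of monos.*** *The graph is well-founded: the only subobject $U\subseteq V$ with $t^{-1}(F(A+U))\subseteq U$ is $V$.*
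4. ***$\mathcal E=\mathbf{Set}^S$ and $F$ is arbitrary.*** *Every sort inhabited in $B$ is inhabited in $\mu H$, and there is an ordinal-valued function $r$ on $V$ such that each $t(v)$ depends only on $A+\{w:r(w)<r(v)\}$.*

In (4), an element $z$ of $FB$ *depends only on* $U\subseteq B$ if $Fg(z)=Fg'(z)$ whenever $g,g':B\to X$ agree on $U$.

Garner's theorem is the case of (3) in which $F$ is a finitary polynomial functor on **Set**. Given Section 2, part (3) is within reach of the methods of [2]. Theorem A in general is not, because abstract term graphs need not be well-founded. This is the first part of our last result.

**Theorem C.**

1. *There is a finitary mono-preserving functor on $\mathbf{Set}^{\mathbb N}$ with an abstract term graph that is not well-founded.*
2. *Two different abstract term graphs can have the same underlying graph. This happens for the identity functor on a locally $\aleph_1$-presentable category, and for an $\aleph_1$-accessible functor on a presheaf topos.*
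3. *For a locally continuous functor on pointed $\omega$-cpos and strict continuous maps, $\Gamma$ is an isomorphism onto all of $\mathbf{Gr}(F)$, cyclic graphs included.*

By (2), the finitary case of Theorem A fails if "finite" is replaced by "countable" in either the category or the functor. Part (2) also shows that preservation of monos cannot be dropped from (c), nor Booleanness from (d).

## 2. Reduction to a statement about initial algebras

**Lemma 1.** *If $\mathcal E$ is extensive, $\mathbf{Gr}(F)$ is equivalent to the category of triples $(A,V,t:V\to F(A+V))$. A morphism of triples is a pair $h:A\to A'$, $l:V\to V'$ with $t'l=F(h+l)\,t$.*

*Proof.* By extensivity we may write $B=B_0+V$ and $c=c_0+c_1$, with $c_0:B_0\to A$ and $c_1:V\to B\times FB$. The first equation of (G) gives $f=\mathrm{inl}\cdot f_0$ with $c_0f_0=1$. The second gives $f_0c_0=1$ and $\pi_1c_1=\mathrm{inr}$. Identifying $B_0$ with $A$, we obtain $f=\mathrm{inl}$ and $c=A+\langle\mathrm{inr},t\rangle$.

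Conversely, any such pair satisfies (G), as one checks on the two summands. For a morphism $(h,k)$, the equation $\bar ck=(h+k\times Fk)c$ forces $k$ to carry $V$ into $V'$. So $k=h+l$, and the equation becomes $t'l=F(h+l)t$. ∎

In these terms, a solution in an algebra $[a,\psi]:A+B\times FX\to X$ is a map $[a,e]:A+V\to X$ with $e=\psi\langle\mathrm{inr},F[a,e]\cdot t\rangle$.

We now recall the comonad of [10, §2]. For $f:A\to B$, let $\iota_f=[\gamma_f,\theta_f]:A+B\times FPf\to Pf$ be the initial algebra. The map $\iota_f$ is invertible by Lambek's lemma. The comonad sends $f$ to $\gamma_f$. Its action on a square $(h,k):f\to g$, its counit $\rho_f:Pf\to B$ and its comultiplication $\sigma_f:Pf\to P\gamma_f$ satisfy
$$
\begin{aligned}
P(h,k)\,\iota_f&=\iota_g\,(h+k\times FP(h,k)), &\qquad \rho_g\,P(h,k)&=k\rho_f,\\
\rho_f\,\iota_f&=[f,\pi_1], & \rho_{\gamma_f}\,\sigma_f&=1,\\
\sigma_f\,\iota_f&=\iota_{\gamma_f}\,(A+\langle\theta_f,F\sigma_f\cdot\pi_2\rangle).
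\end{aligned}\tag{1}
$$
The last equation is Garner's definition of $\sigma_f$, simplified using $\rho_{\gamma_f}\sigma_f=1$.

An abstract term graph is a pair $(f,\ s:B\to Pf)$ with
$$sf=\gamma_f,\qquad \rho_fs=1,\qquad P(1,s)\,s=\sigma_fs. \tag{2}$$
A morphism $(f,s)\to(g,\bar s)$ is a square $(h,k)$ with $P(h,k)s=\bar sk$.

From now on we drop the subscript $f$ and write $P=Pf$. We write $\iota',\rho'$ for $\iota_{\gamma_f},\rho_{\gamma_f}$.

**Lemma 2.** *If $(f,s)$ is an abstract term graph, then $c=H\rho\cdot\iota^{-1}s$ makes $(f,c)$ a graph with unfolding $s$. This defines a functor $\Gamma$ which is the identity on underlying squares.*

*Proof.* We have $cf=H\rho\cdot\mathrm{inl}=\mathrm{inl}$ and $[f,\pi_1]c=[f,\pi_1]\iota^{-1}s=\rho s=1$.

Put $d=\iota^{-1}s$. By (1), the third equation of (2) reads
$$(A+s\times FP(1,s))\,d=(A+\langle\theta,F\sigma\cdot\pi_2\rangle)\,d.$$
Compose with $A+P\times F\rho'$. Since $\rho'P(1,s)=s\rho$ and $\rho'\sigma=1$, we obtain
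$$(A+s\times Fs)\,c=(A+\langle\theta,\pi_2\rangle)\,d. \tag{3}$$
Composing (3) with $A+\rho\times FP$ gives $Hs\cdot c=d$, so $s$ is an unfolding. Composing (3) with $A+(H\rho\cdot\iota^{-1})\times F\rho$ gives
$$(A+c\times FB)\,c=(A+\langle\mathrm{inr},\pi_2\rangle)\cdot H\rho\cdot d,$$
which is the third equation of (G).

Finally, for a morphism $(h,k):(f,s)\to(g,\bar s)$, the first line of (1) gives $\bar ck=(h+k\times F(k\rho))\,d=(h+k\times Fk)\,c$. ∎

**Lemma 3.** *Let $(f,c)$ be a graph with an unfolding $s$.*

*(i) We have $sf=\gamma$, $\rho s=1$ and $H\rho\cdot\iota^{-1}s=c$.*

*(ii) Both $u=P(1,s)s$ and $u=\sigma s$ satisfy*
$$u=\iota'\,(A+s\times Fu)\,c. \tag{4}$$

*(iii) Let $(h,k)$ be a morphism to a graph $(g,\bar c)$ with an unfolding $\bar s$. Both $u=P(h,k)s$ and $u=\bar sk$ satisfy*
$$u=\iota_g\,(h+k\times Fu)\,c. \tag{5}$$

*Proof.* (i) From $s=\iota\cdot Hs\cdot c$ we get $sf=\iota\cdot\mathrm{inl}=\gamma$ and $\rho s=[f,\pi_1]c=1$. Hence $H\rho\cdot\iota^{-1}s=H(\rho s)\,c=c$.

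(ii) For $P(1,s)s$, substitute $s=\iota\cdot Hs\cdot c$ and use the first equation of (1). For $\sigma s$, use the last equation of (1) and then the third equation of (G):
$$
\begin{aligned}
\sigma s&=\iota'\,\big(A+(\iota\cdot Hs)\times F(\sigma s)\big)\,(A+\langle\mathrm{inr},\pi_2\rangle)\,c\\
&=\iota'\,\big(A+(\iota\cdot Hs)\times F(\sigma s)\big)\,(A+c\times FB)\,c\\
&=\iota'\,(A+s\times F(\sigma s))\,c.
\end{aligned}
$$

(iii) For $P(h,k)s$, use the first equation of (1) again. For $\bar sk$, precompose the unfolding equation of $\bar s$ with $k$ and use $\bar ck=(h+k\times Fk)c$. ∎

Equations (4) and (5) say that $u$ is a solution of $c$ in the $H$-algebra $\iota'(A+s\times1)$ or $\iota_g(h+k\times1)$, respectively. If $c$ is recursive, these solutions are unique.

Consequently a recursive graph underlies exactly one abstract term graph, and every morphism between recursive graphs is a morphism of abstract term graphs. By Lemma 2, Theorem A is now reduced to the following statement.

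> $(\ast)$ *Every graph with an unfolding is recursive.*

The existence of solutions is immediate: compose $s$ with the algebra morphism out of $P$. The issue is uniqueness. What replaces preservation of inverse images is that **$s$ is a split monomorphism**, by Lemma 3(i).

We shall use the fact that an algebra morphism into an initial algebra is a split epi, and so is invertible if it is monic in $\mathcal E$.

## 3. Proof of Theorem A

### Case (b)

Here $H$ preserves $\mathcal M$. We enlarge $B$, without changing its solutions, until it becomes the initial algebra.

For a coalgebra $c:B\to HB$ with $c\in\mathcal M$, define a chain of coalgebras $(B_\alpha,c_\alpha)$ as follows.

* Put $(B_0,c_0)=(B,c)$.
* Put $(B_{\alpha+1},c_{\alpha+1})=(HB_\alpha,Hc_\alpha)$, with connecting map $c_\alpha:B_\alpha\to B_{\alpha+1}$.
* At a limit $\lambda$, let $B_\lambda$ be the colimit, with injections $i_\alpha$. Let $c_\lambda$ be induced by the cocone $Hi_\alpha\cdot c_\alpha$.

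By induction and smoothness, the colimits exist, and all structure maps and connecting maps lie in $\mathcal M$. Write $b_\alpha:B\to B_\alpha$ for the connecting map. This is the chain used to construct relatively initial algebras; see [12] and the references there.

**Lemma 4.** *For every algebra $(X,\phi)$, restriction along $b_\alpha$ is a bijection from the solutions of $c_\alpha$ to the solutions of $c$.*

*Proof.* If $h$ solves $c_\alpha$, then $\phi\cdot Hh$ restricts to $h$ along $c_\alpha$. It solves $Hc_\alpha$, because
$$\phi\cdot H(\phi\cdot Hh)\cdot Hc_\alpha=\phi\cdot Hh.$$
Conversely, a solution $k$ of $Hc_\alpha$ equals $\phi\cdot H(kc_\alpha)$, so it is determined by its restriction. This handles successors. At a limit $\lambda$, a solution of $c_\lambda$ is exactly a compatible family of solutions at the earlier stages. ∎

**Proposition 5.** *If $c\in\mathcal M$ has an unfolding $s\in\mathcal M$, then the extension $s_\alpha:B_\alpha\to P$ of $s$ is invertible for some $\alpha$, and $c$ is recursive.*

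*Proof.* We have $s_{\alpha+1}=\iota\cdot Hs_\alpha$, and at a limit $s_\lambda$ is induced by the earlier $s_\alpha$. By induction every $s_\alpha$ lies in $\mathcal M$.

The $s_\alpha$ thus form an increasing chain of $\mathcal M$-subobjects of $P$. There is only a set of these, so some connecting map $c_\alpha$ is invertible. For this $\alpha$,
$$s_\alpha\,c_\alpha^{-1}=\iota\cdot Hs_\alpha .$$
So $s_\alpha$ is a monic algebra morphism from $(B_\alpha,c_\alpha^{-1})$ to the initial algebra, and is therefore invertible.

Hence $(B_\alpha,c_\alpha)\cong(P,\iota^{-1})$, which is recursive by initiality. By Lemma 4, $c$ is recursive. ∎

For a graph with an unfolding, both $c$ and $s$ are split monos, so they lie in $\mathcal M$. This proves $(\ast)$ in case (b).

### Case (a)

A map $m:X\to Y$ in an lfp category is *pure* if, whenever $mx=yu$ with $u$ a map between finitely presentable objects, $x$ factors through $u$. We use the following facts [4, §2.D]:

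* pure maps are monic and closed under composition;
* they are closed under filtered colimits in the arrow category;
* they are precisely the filtered colimits there of split monos.

It follows that the pure maps form a smooth class. Indeed, lfp categories are well-powered. A colimit injection $X_\alpha\to\operatorname{colim}X_\beta$ is the filtered colimit of the maps $X_\alpha\to X_\beta$ for $\beta\geq\alpha$. The map induced by a cocone is the filtered colimit of the legs of that cocone.

It also follows that finitary functors preserve pure maps. This applies in particular to $A+(-)$ and $B\times(-)$. So (a) is an instance of (b).

It remains to justify the examples listed in (a). Products of pure maps are pure directly from the definition. A binary coproduct $m+m'=(m+1)(1+m')$ of pure maps is pure by the preceding paragraph. An arbitrary coproduct is a filtered colimit of finite ones.

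### Cases (c) and (d)

An elementary topos need not have colimits of chains, so we argue differently. The use of cokernel pairs below is dual in spirit to the bisimulation arguments of [7].

Let $s$ be an unfolding, and let $h_0,h_1$ be solutions in $(X,\phi)$. Let $E\rightarrowtail B$ be their equaliser, and let $u:U\rightarrowtail P$ be $\forall_sE$. Thus a map into $P$ factors through $U$ if and only if its pullback along $s$ factors through $E$. Since $s$ is monic, $s^{-1}U=E$.

Let $z_0,z_1:B\to Z$ be the cokernel pair of $E\rightarrowtail B$, and let $y_0,y_1:P\to Y$ be the cokernel pair of $u$. There are maps $q:Z\to X$ and $m:Z\to Y$ with
$$qz_i=h_i,\qquad mz_i=y_is .$$

*The map $m$ is monic.* The object $Y$ is the quotient of $P\times(1+1)$ by the equivalence relation
$$(p,i)\sim(p',i')\iff p=p'\wedge(i=i'\vee p\in U).$$
Since $s$ is monic and $s^{-1}U=E$, this relation pulls back along $s\times1$ to the corresponding relation defining $Z$.

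*The map $Hm$ is monic.* In case (c), $H$ preserves monos. In case (d), $m$ has a complement. There is also a map $Y\to Z$, namely the codiagonal $Y\to P$ followed by $z_0\rho$. Using this map on the complement gives a retraction of $m$, so $Hm$ is split monic.

Now let $e:D\to B$ and $d:D\to HU$ form the pullback of $s$ and $\iota\cdot Hu$. For $i=0,1$,
$$Hm\cdot Hz_i\cdot ce=Hy_i\cdot Hs\cdot ce=Hy_i\cdot\iota^{-1}se=H(y_iu)\cdot d .$$
The right side does not depend on $i$. Since $Hm$ is monic, neither does $Hz_i\cdot ce$, and hence neither does
$$h_ie=\phi\cdot Hq\cdot Hz_i\cdot ce .$$
So $e$ factors through $E$, which means that $\iota\cdot Hu$ factors through $u$.

Thus $u$ is a monic algebra morphism into the initial algebra, and is invertible. Hence $E=s^{-1}U=B$ and $h_0=h_1$. This proves $(\ast)$ and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Theorem A applies in each setting, so we may test either for an unfolding or for recursiveness.

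### Part (1)

The functor $H$ is finitary. Define isomorphisms $\iota^{(n)}:H^nP\to P$ by $\iota^{(0)}=1$ and $\iota^{(n+1)}=\iota\cdot H\iota^{(n)}$. Then $P$ is the colimit of the chain $H^n0$, with injections $w_n=\iota^{(n)}\cdot H^n!_P$, and $w_{n+1}=\iota\cdot Hw_n$.

Below, $C$ and $C_1$ are finitely presentable. A *lift of $x:C\to B$ at level $n$* is a map $x':C\to H^n0$ with $c^{(n)}x=H^n!_B\cdot x'$.

Suppose that $s$ is an unfolding. By induction, $s=\iota^{(n)}\cdot H^ns\cdot c^{(n)}$. Given $x$, write $sx=w_nx'$ for some $n$ and $x'$. Cancelling $\iota^{(n)}$ gives
$$H^ns\cdot c^{(n)}x=H^n!_P\cdot x'.$$
Composing with $H^n\rho$ shows that $x'$ is a lift.

Conversely, suppose that every $x$ has a lift. We claim that $w_nx'$ depends only on $x$.

If $x'$ is a lift at level $n$, then $H^n!_{H0}\cdot x'$ is a lift at level $n+1$, because $c^{(n+1)}=H^nc\cdot c^{(n)}$. It has the same image in $P$. So it suffices to compare two lifts $x',x''$ at the same level $n$.

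They agree after composition with $H^n!_B$. Now $H^nB$ is the filtered colimit of the objects $H^nC_1$, taken over all $x_1:C_1\to B$. So they already agree after composition with $H^n!_{C_1}$ for some $x_1$. Since $x_1$ has a lift, there exists a map $g:C_1\to P$. Composing with $\iota^{(n)}\cdot H^ng$ gives $w_nx'=w_nx''$, as claimed.

Lifts are stable under precomposition. The maps $w_nx'$ therefore form a cocone on the canonical diagram of finitely presentable objects over $B$. We obtain $s:B\to P$ with $sx=w_nx'$ for every lift $x'$ of every $x$.

To see that $s$ is an unfolding, take $x:C\to B$ and factor $cx=Hx_1\cdot y$ with $x_1:C_1\to B$. If $x_1'$ is a lift of $x_1$ at level $n$, then $Hx_1'\cdot y$ is a lift of $x$ at level $n+1$. Therefore
$$sx=\iota\cdot H(w_nx_1')\cdot y=\iota\cdot H(sx_1)\cdot y=\iota\cdot Hs\cdot cx .$$
The maps $x$ are jointly epic, so $s=\iota\cdot Hs\cdot c$.

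### Part (2)

Applying the construction of Section 3 to the coalgebra $0\to H0$ gives the initial chain $(W_\alpha,e_\alpha)$. The map $!_B$ induces coalgebra morphisms $j_\alpha:W_\alpha\to B_\alpha$, with $j_{\alpha+1}=Hj_\alpha$ and colimits at limit stages. By induction they lie in $\mathcal M$.

Suppose that $s$ is an unfolding. Then $s_\alpha j_\alpha$ is a solution of $e_\alpha$ in $P$, so it is the extension of $!_P$. By Proposition 5 applied to $0\to H0$, it is invertible for some $\alpha$. As $s_\alpha$ is monic, $j_\alpha$ is then invertible, and $b_\alpha$ factors through it.

Conversely, suppose that $b_\alpha=j_\alpha x$. Then
$$Hj_\alpha\cdot e_\alpha x=c_\alpha b_\alpha=Hb_\alpha\cdot c=Hj_\alpha\cdot Hx\cdot c .$$
Since $Hj_\alpha$ is monic, $x$ is a coalgebra morphism. By Lemma 4, $e_\alpha$ has a solution in $P$. Its composite with $x$ is an unfolding of $c$.

### Part (3)

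In these categories filtered colimits commute with finite limits, and the initial object is strict. So the monomorphisms form a smooth class containing every $!_X$. The functors $F$, $B\times(-)$ and $A+(-)$ preserve pullbacks of pairs of monos, and hence preserve monos. Thus part (2) applies.

Put $U_\alpha=b_\alpha^{-1}(W_\alpha)\subseteq B$, so that $U_0=0$. Since $b_{\alpha+1}=Hb_\alpha\cdot c$, and $H$ preserves the pullback of the monos $b_\alpha$ and $j_\alpha$, we have
$$U_{\alpha+1}=c^{-1}(HU_\alpha)=A+t^{-1}(FU_\alpha).$$
At a limit, $U_\lambda=\bigcup_{\alpha<\lambda}U_\alpha$, because filtered colimits commute with pullbacks.

So the $U_\alpha$ converge to the least subobject $U'\subseteq B$ with $A+t^{-1}(FU')\subseteq U'$. By part (2), the graph has an unfolding exactly when this subobject is $B$. Every such $U'$ contains $A$, and so has the form $A+U$. This gives the stated condition.

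**Example.** For a signature on **Set**, with ordered or unordered arguments and arbitrary arities, the condition says that there is no infinite sequence of internal nodes, each an argument of the one before.

The same description holds for the binding signatures on $\mathbf{Set}^{\mathbb F}$ of [8] and [10, §4]. By naturality of $t$, the arguments of a renaming of $v$ are renamings of the arguments of $v$. So the nodes that start no infinite sequence form a subpresheaf $U$, and it satisfies $t^{-1}(F(A+U))\subseteq U$. Conversely, for any $U$ satisfying this inclusion, each node of $V\setminus U$ has an argument in $V\setminus U$.

### Part (4)

Assume the condition, and let $(X,[a,\psi])$ be an algebra. The assumption on sorts gives a map $B\to P$, and hence a map $g:B\to X$. Put $h=a$ on $A$, and define by recursion on rank
$$h(v)=\psi\big(v,Fg_v(t(v))\big),$$
where $g_v$ equals $h$ on $A+\{w:r(w)<r(v)\}$ and equals $g$ elsewhere. Then $Fg_v(t(v))=Fh(t(v))$, so $h$ is a solution. It is unique by induction on rank.

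Conversely, let the graph be recursive. Its unfolding gives the condition on sorts. Put
$$U_0=A,\qquad U_{\alpha+1}=A+\{v:t(v)\text{ depends only on }U_\alpha\},$$
and take unions at limits. This increasing chain stabilises at some $U$. Let $z_0,z_1:B\to Z$ be the cokernel pair of $U\subseteq B$.

If $Fz_0(t(v))=Fz_1(t(v))$, then $t(v)$ depends only on $U$, by the universal property of $Z$. In that case $v\in U$ and $z_0(v)=z_1(v)$. We may therefore define $\psi:B\times FZ\to Z$ by
$$\psi\big(v,Fz_i(t(v))\big)=z_i(v)\qquad(v\in V,\ i=0,1),$$
and by $\psi(b,z)=z_0(b)$ on all other pairs.

Both $z_0$ and $z_1$ are solutions in $(Z,[z_0|_A,\psi])$. Hence $z_0=z_1$ and $U=B$. Take $r(v)$ to be the least $\alpha$ with $v\in U_{\alpha+1}$. ∎

## 5. Proof of Theorem C

### Part (1)

On $\mathbf{Set}^{\mathbb N}$, let
$$(FX)_n=\begin{cases}\{a\}&\text{if }X_{n+1}=\emptyset,\\ \{a,b\}&\text{otherwise,}\end{cases}$$
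and let $F$ send every map to the inclusion. This functor preserves monos and filtered colimits.

Take $A=0$, $V=1$, and $t=b$ in every sort, so that $H\cong F$. In any algebra $\psi:FX\to X$, each sort $X_n$ contains $\psi_n(a)$. Hence $b\in(FX)_n$ for every $n$, and $h_n=\psi_n(b)$ is the unique solution.

So the graph is recursive and underlies an abstract term graph. It is not well-founded, because $t^{-1}(F0)=0$.

### Part (2)

We transport to a topos the non-uniqueness of complete Elgot algebra structures [3].

Let $\mathcal C$ be a small category equivalent to the countable sets. For $Y\in\mathcal C$, the chain
$$1\leftarrow Y+1\leftarrow Y+Y+1\leftarrow\cdots$$
has limit $TY=\mathbb N\times Y+\{\infty\}$, and $Y+(-)$ preserves this limit. So $TY$ is the terminal coalgebra of $Y+(-)$.

Consider Garner's construction for the identity functor on $\mathcal C^{\mathrm{op}}$, with $A$ initial. By (1), it is dual to the monad $T$ with unit $y\mapsto(0,y)$, whose multiplication sends $(m,(n,y))$ to $(m+n,y)$ and every other element to $\infty$.

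Take $Y=\{0,1\}$. For each $e\in Y$, define $s_e:TY\to Y$ by
$$s_e(n,y)=y,\qquad s_e(\infty)=e .$$
This is an Eilenberg–Moore algebra. The unit law is clear. Both sides of the associativity law send $(m,(n,y))$ to $y$ and everything else to $e$.

The associated graph is dual to the map $Y+Y\to Y$ with components $s_e(0,-)$ and $s_e(1,-)$. This is the codiagonal for both values of $e$. So two different abstract term graphs in $\mathcal C^{\mathrm{op}}$ have the same graph.

Let $\mathcal K\subseteq[\mathcal C,\mathbf{Set}]$ consist of the functors preserving all countable limits that exist in $\mathcal C$. As the category of models of a limit sketch with countable cones, $\mathcal K$ is reflective, closed under $\aleph_1$-filtered colimits, and locally $\aleph_1$-presentable [4, Ch. 1].

The Yoneda embedding $\mathsf y:\mathcal C^{\mathrm{op}}\to\mathcal K$ preserves products. By the definition of $\mathcal K$, it also preserves all existing countable colimits. So the initial chain of $\mathsf yY\times(-)$ in $\mathcal K$ has colimit $\mathsf yTY$, and $\mathsf yY\times(-)$ preserves this colimit. Hence $\mathsf y$ preserves the initial algebras above, for every $Y$, and carries the example to the identity functor on $\mathcal K$.

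Finally, let $I:\mathcal K\to[\mathcal C,\mathbf{Set}]$ be the inclusion and $R$ its left adjoint. Put $F=IR$, which is $\aleph_1$-accessible. We use Freyd's rolling rule [9]: for any functor $G:[\mathcal C,\mathbf{Set}]\to\mathcal K$, the functor $I$ carries an initial $GI$-algebra to an initial $IG$-algebra.

For $D\in\mathcal K$, take $G=D\times R(-)$. Then
$$GI\cong D\times(-),\qquad IG\cong ID\times F(-).$$
So $I$ preserves the relevant initial algebras. It also preserves products, and $FI\cong I$. For $A=0$, both the comonad and $\Gamma$ are defined from these data alone. The fully faithful functor $I$ therefore carries the example to $F$ on the topos $[\mathcal C,\mathbf{Set}]$.

### Part (3)

Products and coproducts of pointed $\omega$-cpos are locally continuous, so every $A+B\times F(-)$ is locally continuous. By the limit–colimit coincidence [13, 9], it has an initial algebra whose inverse is a terminal coalgebra. Hence every graph has exactly one unfolding.

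Equation (4) says that $u$ is a coalgebra morphism from $(A+s\times1)c$ to the terminal coalgebra $\iota'^{-1}$. Equation (5) says that $u$ is a coalgebra morphism from $(h+k\times1)c$ to the terminal coalgebra $\iota_g^{-1}$. So each has exactly one solution. By Lemmas 2 and 3, $\Gamma$ is bijective on objects and fully faithful. ∎
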